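\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Nd}{\mathbb{N}_{\D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A L\'evy process for the Riemann $\xi$ function]{A L\'evy process for the Riemann $\xi$ function, the van Dantzig problem, and the zeros of $\zeta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konstantopoulos, Patie and Sarkar built a class $\D_P$ of solutions to the van Dantzig problem from the Laplace exponents of spectrally negative L\'evy processes, and asked whether it contains the Riemann $\xi$ function. We prove, unconditionally, that it does. The exponent is unique and explicit, and its L\'evy measure has a strictly positive density. As a consequence, $\xi$ is the characteristic determinant of a self-similar Markov process killed at a first passage time, and the Riemann hypothesis states that the Green operator of this process has real spectrum. We also deduce a multiplicative factorization of Riemann's kernel and a completely monotone form of the Tur\'an inequalities. Finally, we show that the associated Bernstein function is not a Pick function, so that the criterion for real zeros proposed by these authors does not apply to $\xi$.
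\end{abstract}

\maketitle

\section{Introduction}

The van Dantzig problem asks for the set $\D$ of analytic characteristic functions $\mathcal F$ such that $t\mapsto1/\mathcal F(it)$ is again a characteristic function. Lukacs \cite{Lukacs} observed that $\D$ contains the even characteristic functions of the Laguerre--P\'olya class. This ties the problem to the Riemann hypothesis. Indeed, let
\[
\eta(z)=\tfrac12z(z-1)\pi^{-z/2}\Gamma(z/2)\zeta(z),\qquad \xi(t)=\eta(\tfrac12+it).
\]
Then
\begin{equation}\label{eq:xi}
\xi(t)=\int_\R e^{itx}\Phi(x)\,dx=\sum_{n=0}^\infty(-1)^n\frac{\gamma(n)}{n!}t^{2n},
\end{equation}
where the kernel $\Phi(x)=\sum_{n\ge1}(4\pi^2n^4e^{9x/2}-6\pi n^2e^{5x/2})e^{-\pi n^2e^{2x}}$ is even and positive. The Riemann hypothesis says that $\xi/\xi(0)$ is one of Lukacs' solutions.

Konstantopoulos, Patie and Sarkar \cite{KPS} found a second source of solutions, which does not require real zeros. Let $\Nd$ be the set of Laplace exponents $\Psi$ of possibly killed, non-monotone L\'evy processes without positive jumps such that $\Psi(\frac12)\ge0$. They proved that the entire functions
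\[
\mathcal J_\Psi(t)=1+\sum_{n=1}^\infty\frac{(-1)^nt^{2n}}{\Psi(1)\cdots\Psi(n)},\qquad\Psi\in\Nd,
\]
which go back to Patie \cite{Patie}, form a subset $\D_P$ of $\D$. Brownian motions with drift give the Bessel functions. In \cite[Section 4.1]{KPS} they asked whether $\xi/\xi(0)\in\D_P$. A positive answer would attach a L\'evy process to $\zeta$, and they had a criterion on $\Psi$ which forces all the zeros of $\mathcal J_\Psi$ to be real.

Up to now, only necessary conditions have been checked. The order and the type of $\xi$ are compatible with membership in $\D_P$, see \cite{KPS}. Recently Polson \cite{Pol1,Pol2} and Sra \cite{Sra} proved that $q\mapsto\xi(0)/\xi(i\sqrt q)$ is the Laplace transform of a self-decomposable law, so that $\xi/\xi(0)\in\D$. This settled questions of Roynette and Yor \cite{RY} and of Gr\"ochenig \cite{Gro}. Both authors point out that the properties derived in \cite{KPS} for the elements of $\D_P$ therefore cannot exclude $\xi$.

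In this paper we answer the question in the affirmative, see Theorem \ref{thm:main}. The results just quoted follow from it, without any information on the zeros of $\zeta$. It also provides the Markov process behind them, see Theorem \ref{thm:spec}.

The candidate for $\Psi$ is a ratio of two Mellin transforms of $\Phi$, and the difficulty is to prove that its inverse Laplace transform is positive. Saddle point estimates for these Mellin transforms, in terms of the Lambert function, are well known on the positive axis, see \cite{GORZ,Romik}. They have been extended to discs and sectors around it, far from the origin, in \cite{Mic,LM}. Our problem is instead decided in the left half-plane, and non-asymptotically. We work on a contour along which the saddle point stays on the critical line. There the modulus of the main part of the integrand is exactly a gamma density, which yields explicit bounds from the first point of the curve onwards. The remaining piece of the contour is a short segment, which is handled by means of nineteen values of $\xi$.

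Section \ref{sec:res} contains the main theorem and its consequences. All proofs are gathered in Section \ref{sec:proofs}.

\section{The L\'evy exponent of the Riemann $\xi$ function}\label{sec:res}

We set, for $u\ge0$,
\begin{equation}\label{eq:defPsi}
\Psi_\xi(u)=\frac{\int_0^\infty x^{2u}\Phi''(x)\,dx}{\int_0^\infty x^{2u}\Phi(x)\,dx}.
\end{equation}

\begin{theorem}\label{thm:main}
There are $\nu>0$ and a continuous function $\mu:(0,\infty)\to(0,\infty)$, with $\int_0^\infty r^2\mu(r)dr<\infty$, such that
\begin{equation}\label{eq:LK}
\Psi_\xi(u)=\nu u+\int_0^\infty(e^{-ur}-1+ur)\mu(r)\,dr,\qquad u\ge0.
\end{equation}
In particular $\Psi_\xi\in\Nd$, and we have
\[
\frac{\xi}{\xi(0)}=\mathcal J_{\Psi_\xi}\in\D_P.
\]
No other exponent in $\Nd$ represents $\xi/\xi(0)$. Moreover, $\Psi_\xi(u)\sim16u^2/\log^2u$ as $u\to\infty$, and $\mu(r)\sim Ce^{-\sigma_0r/2}$ as $r\to\infty$, where $C>0$ and $9.64<\sigma_0<9.68$.
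\end{theorem}

\begin{remark}
The L\'evy process $Y$ with exponent $\Psi_\xi$ is not killed, has no Gaussian part, has unbounded variation, and drifts to $+\infty$. An integration by parts in \eqref{eq:LK} shows that
\begin{equation}\label{eq:phi}
\phi_\xi(u)=\frac{\Psi_\xi(u)}u=\nu+\int_0^\infty(1-e^{-ur})\overline\mu(r)\,dr,\qquad\overline\mu(r)=\int_r^\infty\mu(t)\,dt,
\end{equation}
is a Bernstein function. It satisfies $\phi_\xi(n)=\gamma(n-1)/\gamma(n)$ for all integers $n\ge1$.
\end{remark}

\subsection{A Markov process and the zeros of $\zeta$}
Let $X$ be the $1$-self-similar Feller process on $[0,\infty)$ obtained from $Y$ by Lamperti's time change, as in \cite[Section 5.2]{KPS}. It has no positive jumps. Let $T=\inf\{t>0;\,X_t\ge1\}$. We write $W$ for the scale function of $Y$. This is the continuous non-decreasing function which vanishes on $(-\infty,0]$ and has Laplace transform $1/\Psi_\xi$.

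\begin{theorem}\label{thm:spec}
For $q\ge0$, we have $\E_0[e^{-qT}]=\eta(\frac12)/\eta(\frac12+\sqrt q)$. For $f\in C[0,1]$ and $0<x\le1$,
\begin{equation}\label{eq:green}
\E_x\Big[\int_0^Tf(X_t)\,dt\Big]=Gf(x):=\int_0^1\Big(W\big(\log\tfrac1y\big)-W\big(\log\tfrac xy\big)\Big)f(y)\,dy.
\end{equation}
The operator $G$ is positive and compact on $C[0,1]$. Its non-zero eigenvalues are exactly the numbers $-(\rho-\frac12)^{-2}$, where $\rho$ runs over the zeros of $\zeta$ with $\Im\rho>0$, and their algebraic multiplicities are those of the zeros. Hence the Riemann hypothesis holds if and only if the spectrum of $G$ is real.
\end{theorem}

\subsection{Some consequences for the kernel and the Taylor coefficients}
Let $\mathrm I=\int_0^\infty e^{-Z_t}dt$, where $Z$ is a (killed) subordinator with exponent $\phi_\xi$. Let $\mathrm J$ be an independent variable with the arcsine law on $(-2,2)$. We denote by $\Delta$ the forward difference in $n$.

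\begin{corollary}\label{cor:cons}
\begin{enumerate}
\item The variable $\sqrt{\mathrm I}\times\mathrm J$ has density $\Phi/\xi(0)$.
\item For all $k\ge0$, we have $\xi^{(2k)}/\xi^{(2k)}(0)\in\D$.
\item For all $n\ge1$ and $k\ge0$,
\[
(-1)^k\Delta^k\left(\frac{\gamma(n)^2}{\gamma(n-1)\gamma(n+1)}-1\right)>0.
\]
\item For all $\alpha>0$, $(\gamma(n)^{-\alpha})_{n\ge0}$ is a Stieltjes moment sequence.
\end{enumerate}
\end{corollary}

The case $k=0$ of (2) is the theorem of Polson and Sra recalled above. The case $k=0$ of (3) consists of the Tur\'an inequalities, which were asked for by P\'olya and proved by Csordas, Norfolk and Varga \cite{CNV}.

\subsection{The Pick criterion and the Riemann hypothesis}
By \cite[Section 4]{KPS}, $\mathcal J_\Psi$ has only real zeros when $\Psi(u)/u$ is a meromorphic Bernstein Pick function whose zeros and poles are suitably separated. In view of Theorem \ref{thm:main}, one could hope to reach the Riemann hypothesis in this way. This is not possible.

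\begin{theorem}\label{thm:pick}
The Bernstein function $\phi_\xi$ is not a Pick function.
\end{theorem}

\begin{remark}
According to \cite{Sra}, restrictions on a hypothetical representation of $\xi$ are also obtained in \cite[Section 13]{Pol1}, and they may overlap with Theorem \ref{thm:pick}. We stress that $\D_P$ contains functions with non-real zeros, so that our results do not decide the Riemann hypothesis.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{An entire interpolation of the coefficients}
For $c>0$ we put
\begin{equation}\label{eq:A}
A(s)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\eta(\tfrac12+z)z^{-s-1}dz.
\end{equation}
Since $\eta$ decays exponentially in vertical strips, $A$ does not depend on $c$ and is a real entire function of order at most $1$. From $\eta(\frac12+z)=\int e^{zx}\Phi(x)dx$ and Fubini's theorem we get, first for $\Re s>0$ and then by continuation,
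\begin{equation}\label{eq:Ax}
A(s)=\frac1{\Gamma(s+1)}\int_0^\infty x^s\Phi(x)\,dx,\qquad\Re s>-1.
\end{equation}
Letting $c\to0$ in \eqref{eq:A} gives
\begin{equation}\label{eq:AN}
A(s)=-\frac{\sin(\pi s/2)}\pi N(-s),\quad\Re s<0,\qquad\text{where }N(\sigma)=\int_0^\infty t^{\sigma-1}\xi(t)\,dt.
\end{equation}
In particular $A$ vanishes at $-2,-4,\ldots$. We shall study the meromorphic function
\[
\psi(s)=\frac{A(s-2)}{A(s)}.
\]
Two integrations by parts show that $\Psi_\xi(u)=\psi(2u)$. Since $2A(2n)=\gamma(n)/n!$, we have $\xi/\xi(0)=\mathcal J_{\Psi_\xi}$. The point is therefore to prove \eqref{eq:LK}.

\subsubsection{A model function and a contour}
Let $h(z)=\frac z2\log\frac z{2\pi}$. Denote by $w(s)$ the value at $(s-\frac94)/\pi$ of the principal branch of the Lambert function \cite{Corless}, and set
\[
z(s)=2\pi e^{w(s)},\qquad\psi_0(s)=z(s)^2.
\]
Then $s=\frac94+h(z(s))$. These functions are holomorphic off the cut $(-\infty,\frac94-\frac\pi e]$, and $z(s)\sim2s/\log s$ at infinity. On the cut we use their limits from above.

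We put $a_1=53/4$ and $y_1=53/\pi=16.8704\ldots$. For $y\ge y_1$ we use, until the end of this proof, the notation
\[
a=\frac{\pi y}4,\qquad\tau=\frac y2\log\frac y{2\pi},\qquad x=\frac y{y_1}=\frac a{a_1},\qquad s(y)=\tfrac94+h(iy)=\tfrac94-a+i\tau.
\]
Thus $z(s(y))=iy$ and $\psi_0(s(y))=-y^2$. Moreover $s(y_1)=-11+i\tau_1$, with $\tau_1=8.3313\ldots$.

Let $\mathcal C_+$ be the segment from $-11$ to $-11+i\tau_1$, followed by the curve $(s(y))_{y\ge y_1}$. Let $\mathcal C$ be the union of $\mathcal C_+$ and its mirror image, oriented upwards, and let $\Omega$ be the domain to the right of $\mathcal C$.

Since $\Im h'(iy)=\pi/4$, we have $\frac{d\log|h'(iy)|}{d\log y}=\frac12\Re\frac1{h'(iy)}\le\frac1\pi$. Hence
\begin{equation}\label{eq:lambda}
\lambda:=\Big|\frac{ds}{da}\Big|=\frac4\pi|h'(iy)|\le1.613\,x^{0.32}.
\end{equation}

\begin{lemma}\label{lem:model}
\begin{enumerate}
\item For $a\ge a_1$, we have $D(a):=-\frac1\pi\Im\psi_0(\frac94-a)\ge34.5\,x^{3/2}$.
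\item Let $\Lambda$ be the affine function which agrees with $\tau\mapsto\psi_0(-11+i\tau)$ at $0$ and $\tau_1$. Then $|\Lambda(0)+125.5+108.6i|<0.1$, $\Lambda(\tau_1)=-y_1^2$, and
\[
\int_0^{\tau_1}|\psi_0(-11+i\tau)-\Lambda(\tau)|\,d\tau\le112.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On the cut, $w=-\theta\cot\theta+i\theta$ with $0<\theta<\pi$, and
\[
|z|=2\pi e^{-\theta\cot\theta},\qquad a=\frac{|z|\theta}{2\sin\theta},\qquad D(a)=-\frac{|z|^2\sin2\theta}\pi.
\]
Here $a$ increases with $\theta$, and $a=a_1$ for $\theta=\theta_1=1.9274\ldots$. This gives $\Lambda(0)$ and $D(a_1)>34.5$. For $\theta\ge\theta_1$, let $q=-\cot\theta>0$. Then
\[
\frac d{d\theta}\log\frac{D(a)}{a^{3/2}}=\frac{\theta(1+q^2)}2-2q+\frac1q-\frac3{2\theta}\ge(\theta-2)q+\frac1q-\frac3{2\theta}.
\]
If $q\le1$, this is at least $-0.1+1-0.79>0$. If $q>1$, then $\theta>3\pi/4$ and it is at least $2\sqrt{0.35}-0.64>0$. This proves (1).

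On the segment we have $|we^w|\ge a_1/\pi>\pi$, so $\Re w$ does not vanish and is positive. Also, $\Im w=\pi/2$ only at the upper endpoint, so $\Im w\ge\pi/2$. Therefore
\[
|\psi_0''|=\frac{8|w|}{|1+w|^3}\le\frac8{1+\pi^2/4}<2.31,
\]
and the integral in (2) is at most $2.31\,\tau_1^3/12<112$.
\end{proof}

\subsubsection{Useful bounds for the gamma factor}
Let $B_k$ be the Bernoulli polynomials, so that $\sup_{[0,1]}|B_3|=\sqrt3/36$. For $\Re z\ge0$ and $0<\beta\le1$, the Euler--Maclaurin formula gives
\begin{equation}\label{eq:stirling}
\Gamma(z+\beta)=\sqrt{2\pi}\,z^{z+\beta-\frac12}e^{-z+J_\beta(z)},\qquad|J_\beta(z)|\le\frac{|B_2(\beta)|}{2|z|}+\frac{|B_3(\beta)|/6+0.0161}{|z|^2}.
\end{equation}
We write
\[
\eta(\tfrac12+z)=g(z)\zeta(\tfrac12+z),\qquad g=g_0(1+\varepsilon),\qquad g_0(z)=(\pi/2)^{1/4}z^{7/4}e^{h(z)-z/2}.
\]

\begin{lemma}\label{lem:eps}
Let $\Re z\ge0$, $z\neq0$. If $|z|\ge1$ or $\Re z=0$, then $|\varepsilon(z)|\le0.04|z|^{-1}+5|z|^{-3}$.
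\end{lemma}

\begin{proof}
We have $1+\varepsilon(z)=(1-\frac1{4z^2})e^{J_{1/4}(z/2)}$ and $|J_{1/4}(z/2)|\le\frac1{48|z|}+\frac{0.1}{|z|^2}$. For $|z|\ge1$ this gives $|\varepsilon|\le0.023|z|^{-1}+0.39|z|^{-2}$, which implies the claim. For imaginary $z$ with $|z|\le1$, we use $|g(z)|\le\frac58\pi^{-1/4}\Gamma(\frac14)<1.71$ and $|g_0(z)|\ge0.51|z|^{7/4}$.
\end{proof}

We also record an identity. Let $z=i\varrho e^{-i\delta}$ with $0<\delta\le\pi/2$, and let $c=\Re z=\varrho\sin\delta$. Then
\begin{equation}\label{eq:Reh}
\Re\Big(h(z)-\frac z2\Big)=-\frac{\pi\varrho}4+\frac c2\log\frac\varrho{2\pi}+\frac{\pi c}4\tan\frac\delta2-\frac c2(1-\delta\cot\delta).
\end{equation}

\subsubsection{The estimate on the curve}
For $y\ge y_1$ and $s=s(y)$, we set
\[
b=-iyh'(iy)=a-i\big(\tau+\tfrac y2\big),\qquad Q=\frac{g_0(iy)(iy)^{-s}}{2\pi i},
\]
so that $|b|=\lambda a$. We also set
\begin{equation}\label{eq:K}
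K(b)=\int_0^\infty v^{b-\frac32}e^{-b(v-1)}dv=e^bb^{\frac12-b}\Gamma(b-\tfrac12)=\sqrt{\frac{2\pi}b}\,\frac{e^{J_{1/2}(b)}}{1-\frac1{2b}}.
\end{equation}

\begin{proposition}\label{prop:far}
For all $y\ge y_1$ and $s=s(y)$,
\[
\Big|\frac{A(s)}{QK(b)}-1\Big|\le0.166\,x^{-0.34},\qquad|\psi(s)-\psi_0(s)|\le0.222\,y^2x^{-0.82}.
\]
\end{proposition}

\begin{proof}
Define $E_0$ and $E_1$ by
\[
A(s)=QK(b)+|Q|K(a)E_0,\qquad A(s)+\frac{A(s-2)}{y^2}=\frac{QK(b)}{4b^2}+|Q|K(a)E_1.
\]
We shall show that
\begin{equation}\label{eq:E}
|E_0|\le0.1245\,x^{-1/2},\qquad|E_1|\le0.1385\,x^{-0.98}.
\end{equation}
This suffices. Indeed, \eqref{eq:lambda}, \eqref{eq:stirling} and \eqref{eq:K} give $K(a)/|K(b)|\le1.046\sqrt\lambda\le1.33\,x^{0.16}$, whence the first claim. As $1/(4|b|^2)\le0.0006/x$, they also give
\[
|A(s)+y^{-2}A(s-2)|\le0.185\,x^{-0.82}|QK(b)|,
\]
and the second claim follows from $0.185/0.834<0.222$.

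The quantity $A(s)+y^{-2}A(s-2)$ is the integral \eqref{eq:A} with the extra factor $1+z^2/y^2$. In both integrals we split $\eta=g+g(\zeta-1)$. Below, $\mathsf v$ is a gamma variable with shape $a-\frac12$ and rate $a$. Its density is $v^{a-3/2}e^{-a(v-1)}/K(a)$.

\emph{The term $g$.} We move the line of integration to the imaginary axis. For $z=iyv$ with $v>0$, a direct computation gives
\[
\frac1{2\pi i}g_0(z)z^{-s-1}dz=Q\,v^{b-\frac32}e^{-b(v-1)}e^{iyR(v)/2}dv,\qquad R(v)=(v+1)\log v-2(v-1).
\]
We have $|R(v)|\le|v-1|^3/(6v)$. Indeed, with $v=e^{\pm2t}$ and $t\ge0$, this reads $t\cosh t-\sinh t\le\frac13\sinh^3t$, which is checked by differentiation.

Replacing $(1+\varepsilon)e^{iyR/2}$ by $1$ produces exactly the main terms $QK(b)$ and $QK(b)/(4b^2)$. Since $R$ is real and $\Re b=a$, the resulting contributions to $|E_0|$ and $|E_1|$ are at most
\[
\frac y{12}\E\Big[\frac{|\mathsf v-1|^3}{\mathsf v}\Big]+\|\varepsilon(iy\mathsf v)\|_2\quad\text{and}\quad\frac y{12}\E\Big[(\mathsf v-1)^4\Big(1+\frac1{\mathsf v}\Big)\Big]+\|\mathsf v^2-1\|_2\|\varepsilon(iy\mathsf v)\|_2.
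\]
For $a\ge a_1$ the gamma moments satisfy
\begin{gather*}
\E[(\mathsf v-1)^4]=\frac{3a^2+\frac a2-\frac{15}{16}}{a^4}\le\frac{3.04}{a^2},\qquad\E\Big[\frac{(\mathsf v-1)^4}{\mathsf v}\Big]=\frac{3a^2-\frac{3a}2+\frac9{16}}{a^3(a-\frac32)}\le\frac{3.26}{a^2},\\
\E\Big[\frac{(\mathsf v-1)^2}{\mathsf v}\Big]=\frac{a+\frac34}{a(a-\frac32)}\le\frac{1.2}a,
\end{gather*}
as well as $\|\mathsf v^2-1\|_2\le0.57$, $\|\mathsf v^{-1}\|_2\le1.18$ and $\|\mathsf v^{-3}\|_2\le3.1$. Thus $\|\varepsilon(iy\mathsf v)\|_2\le0.0061/x$ by Lemma \ref{lem:eps}. On the lower half of the axis, the modulus of the integrand is that on the upper half multiplied by $e^{-\pi\tau}<10^{-11}/x$. Using the Cauchy--Schwarz inequality for the third moment, we find that the term $g$ contributes at most
\begin{equation}\label{eq:part1}
0.064\,x^{-1/2}\ \text{ to }|E_0|,\qquad0.0541\,x^{-1}\ \text{ to }|E_1|.
\end{equation}

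\emph{The term $g(\zeta-1)$.} We put $l=\log x$ and integrate on the line $\Re z=c=\frac{11}2+2l$. There $|\varepsilon|\le0.04$, so that
\begin{equation}\label{eq:zeta}
|g(\zeta-1)|\le1.04\,(\zeta(6)-1)\,4^{-l}|g_0|\le0.01804\,x^{-1.386}|g_0|.
\end{equation}
On the upper half of the line we write $z=iyve^{-i\delta}$, where $\sin\delta=c/(yv)$. Let $e^H$ be the ratio of the moduli of $g_0(z)z^{-s-1}$ at $z$ and at $iyv$. By \eqref{eq:Reh},
\[
H=\frac{c\tau}y+\frac c2\log v+\frac{\pi c}4\tan\frac\delta2-\tau\delta-\frac c2(1-\delta\cot\delta).
\]
On $(0,\frac\pi2]$ we have $2\tan\frac\delta2\le2\delta-\sin\delta$ and $1-\delta\cot\delta\ge\delta^2/3$. Since $\tau\ge\pi c/4$, the third and fourth terms add up to at most $-(\tau-\frac{\pi c}8)\frac c{yv}$. Using $1/v\ge1-\log v$, we obtain
\begin{equation}\label{eq:H}
e^H\le e^kv^de^{-c\delta^2/6},\qquad\text{where }k=\frac{\pi c^2}{8y},\quad d=c\Big(\frac\tau y+\frac12\Big)-k.
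\end{equation}
We have $k=k_1(1+\frac{4l}{11})^2e^{-l}$ with $k_1=0.70414\ldots$, so that $k_1(1-\frac{3l}{11}-\frac{16l^2}{121})\le k\le k_1$. Consequently
\[
4.76\le d\le\overline d:=4.763+4.93\,l+1.1\,l^2\le4.77e^l=0.36\,a.
\]

For $\delta\le\pi/3$, the factor $e^{-c\delta^2/6}\le\cos\delta$ absorbs the Jacobian in $|dz|=y\,dv/\cos\delta$. Moreover, $|1+z^2/y^2|^2=(v^2-1)^2+4c^2/y^2$. Hence, apart from the factor in \eqref{eq:zeta}, this part of the line contributes at most $M$ to $|E_0|$ and $M\sqrt V$ to $|E_1|$, where
\[
M=e^k\,\E[\mathsf v^d],\qquad V=\E[(\tilde{\mathsf v}^2-1)^2]+\frac{4c^2}{y^2},
\]
and $\tilde{\mathsf v}$ is a gamma variable with shape $a+d-\frac12$ and rate $a$.

The inequality $\frac{\Gamma'}\Gamma(t+\frac12)\le\log t+\frac1{24t^2}$ gives $\log\E[\mathsf v^d]\le\frac{d(d-2)}{2a}+0.002$. Comparing Taylor coefficients in $l$, we get
\[
x\Big(k+\frac{\overline d(\overline d-2)}{2a}\Big)\le1.201+1.913\,l+1.323\,l^2+0.41\,l^3+0.046\,l^4\le(1.201+0.73\,l)e^l.
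\]
Thus $M\le3.331\,x^{0.73}$. Next, the mean and the variance of $\tilde{\mathsf v}^2$ give
\[
\E[(\tilde{\mathsf v}^2-1)^2]\le\frac{d^2}{a^2}\Big(2+\frac da\Big)^2+\frac4a\Big(1+\frac da\Big)^2\Big(1+\frac{d+1}a\Big).
\]
Using $d/a\le0.36$ and comparing Taylor coefficients again, we get
\[
x^2V\le0.03173\,\overline d^{\,2}+0.802\,e^l+0.426\big(1+\tfrac{4l}{11}\big)^2\le1.95\,e^{1.34l}.
\]
Thus $\sqrt V\le1.397\,x^{-0.33}$.

Reflection in the real axis multiplies the modulus of the integrand by $e^{-2\tau\arg z}$, which is less than $2\cdot10^{-4}$ when $\delta\le\pi/3$. There remains the piece $|\arg z|\le\pi/6$. It has length at most $0.377y$, and $v\le0.377$ on it. By \eqref{eq:H}, $e^Hv^{a-3/2}e^{-a(v-1)}\le0.085\,(0.703)^a$ there. As $K(a)\ge\sqrt{2\pi/a}$, this piece adds less than $10^{-3}/x$ to $M$ and to $M\sqrt V$.

Multiplying by the factor in \eqref{eq:zeta}, we see that the term $g(\zeta-1)$ contributes at most $0.0602\,x^{-0.65}$ to $|E_0|$ and $0.0841\,x^{-0.98}$ to $|E_1|$. Together with \eqref{eq:part1}, this proves \eqref{eq:E}.
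\end{proof}

\subsubsection{The estimate on the segment}
We normalize $N$ by $n(\sigma)=10^{-9}\,15^{11-\sigma}N(\sigma)$. By \eqref{eq:AN},
\begin{equation}\label{eq:psin}
\psi(s)=-225\,\frac{n(2-s)}{n(-s)},\qquad\Re s<0.
\end{equation}
The following table gives numbers $c_t$ which are within $10^{-4}$ of $2\cdot10^{-9}t^{10}\xi(t)$. They only involve standard values of $\zeta(\frac12+it)$, for which tables are available, see \cite{HM}.
\[
\begin{array}{rr|rr|rr|rr}
t&c_t&t&c_t&t&c_t&t&c_t\\\hline
4&0.0007&14&0.1165&24&0.2684&34&-0.0094\\
6&0.0255&16&-1.6904&26&-0.1828&36&-0.0061\\
8&0.2218&18&-2.1321&28&-0.1787&38&0.0007\\
10&0.7594&20&-0.7507&30&-0.0177&40&0.0004\\
12&1.0927&22&0.4099&32&0.0114&&
\end{array}
\]
We let $p(\sigma)=\sum_tc_t(t/15)^{\sigma-11}$, where the sum runs over these nineteen values of $t$.

\begin{lemma}\label{lem:quad}
We have $|n(\sigma)-p(\sigma)|\le0.01$ if $9\le\Re\sigma\le12$ and $|\Im\sigma|\le1$, and also if $\Re\sigma=11$ and $|\Im\sigma|\le\tau_1$. If $\Re\sigma=13$ and $|\Im\sigma|\le\tau_1$, the bound holds with $0.02$.
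\end{lemma}

\begin{proof}
Let $\alpha=\Re\sigma$. The Poisson summation formula gives
\[
2\sum_{j\ge1}(2j)^{\sigma-1}\xi(2j)-N(\sigma)=\sum_{j\ne0}\int_0^\infty t^{\sigma-1}\xi(t)e^{i\pi jt}dt.
\]
We deform each path into the segment from $0$ to $10\pm10i$, followed by a horizontal half-line, where the sign is that of $j$. On the segment, $|\xi(t)|\le\xi(10i)<4.4$ by \eqref{eq:xi}. On the half-line, $|\xi(t)|\le10^{-2}|t|^7e^{-\pi|t|/4}$ by \eqref{eq:Reh} and Lemma \ref{lem:eps}. So the right-hand side is at most
\[
2.01\,e^{\pi|\Im\sigma|/4}\Big(4.4\,\Gamma(\alpha)\big(\tfrac{\sqrt2}\pi\big)^\alpha+\tfrac{\sqrt2}{100}\,e^{-10\pi}\,\Gamma(\alpha+7)\big(\tfrac4\pi\big)^{\alpha+7}\Big).
\]
After normalization, this is less than $0.004$ in all the cases considered.

The omitted node $t=2$ contributes less than $10^{-4}$. For the nodes $t\ge42$ we use Lemma \ref{lem:eps} and the bound $|\zeta(\frac12+it)|\le0.618\,t^{1/6}\log t$, valid for $t\ge3$ by \cite{HPY}. They contribute less than $0.0025$ if $\alpha\le12$, and less than $0.008$ if $\alpha=13$. The errors in the table contribute at most $10^{-4}\sum_t(t/15)^{\alpha-11}$, which is less than $0.0034$ and $0.006$ respectively.
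\end{proof}

\begin{proposition}\label{prop:near}
\begin{enumerate}
\item For $0\le\tau\le\tau_1$ we have $\Re n(11-i\tau)<0$. Moreover,
\[
\frac1\pi\int_0^{\tau_1}|\psi-\psi_0|(-11+i\tau)\,d\tau\le400.
\]
\item The function $n$ has a zero $\sigma_0\in(9.64,9.68)$, and $\psi$ has a simple pole at $-\sigma_0$ with residue $\mathfrak r\ge350$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $l_t=\log(t/15)$ and, with $\Lambda$ as in Lemma \ref{lem:model},
\[
P(\tau)=\sum_tc_te^{-i\tau l_t},\qquad U(\tau)=\sum_tc_t\big(t^2+\Lambda(\tau)\big)e^{-i\tau l_t}.
\]
By \eqref{eq:psin}, Lemma \ref{lem:quad} and the bound $|\Lambda|\le285$,
\begin{equation}\label{eq:UP}
|\psi(-11+i\tau)-\Lambda(\tau)|\le\frac{|U(\tau)|+8}{|P(\tau)|-0.01}.
\end{equation}
Evaluating the two finite sums gives the following values, where $P$ is correct to within $0.01$.
\[
\begin{array}{c|c|c||c|c|c}
\tau&P(\tau)&|U(\tau)|\le&\tau&P(\tau)&|U(\tau)|\le\\\hline
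0&-2.06&860&5&-2.94+4.13i&185\\
1&-2.13+1.35i&710&6&-3.00+4.19i&140\\
2&-2.30+2.51i&555&7&-2.92+4.18i&120\\
3&-2.54+3.37i&405&\tau_1&-2.52+4.14i&90\\
4&-2.77+3.89i&275&&&
\end{array}
\]
Between these nodes we interpolate linearly. The errors are controlled by
\[
|P''|\le\sum_t|c_t|l_t^2<0.71,\qquad|U''|\le\sum_t|c_t|\Big(l_t^2\max_{\tau\in\{0,\tau_1\}}|t^2+\Lambda(\tau)|+2|l_t||\Lambda'|\Big)<340.
\]
On an interval of length $L$, the function $P$ is within $0.71L^2/8$ of its chord. Hence $\Re P<-1.9$, which proves the first claim. Moreover, the denominator in \eqref{eq:UP} is at least $1.95$, $2.4$, $3.25$ and $4.1$ on the first four intervals, and at least $4.6$ on $[4,\tau_1]$. On each interval, the integral of $|U|$ exceeds its trapezoidal value by at most $340L^3/12$. Therefore
\[
\int_0^{\tau_1}|\psi(-11+i\tau)-\Lambda(\tau)|\,d\tau\le\frac{822}{1.95}+\frac{669}{2.4}+\frac{517}{3.25}+\frac{377}{4.1}+\frac{850}{4.6}<1140.
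\]
Since $1140+112<400\pi$, item (1) follows from Lemma \ref{lem:model}.

For (2), we compute $p(9.64)>0.03$ and $p(9.68)<-0.03$, so that $n$ has a zero $\sigma_0$ in between. Next, $p'(9.66)=-1.769$ and $p(11.66)=-2.953$, both to within $10^{-3}$. Termwise bounds give $|p''|<1$ on $[9.64,9.68]$ and $|p'|<2.2$ on $[11.64,11.68]$. Lemma \ref{lem:quad} and Cauchy's inequality on a disc of radius $\frac12$ give $|n'(\sigma_0)-p'(\sigma_0)|\le0.02$. Hence $-1.81\le n'(\sigma_0)<0$ and $n(\sigma_0+2)\le-2.89$. By \eqref{eq:psin}, $\mathfrak r=225\,n(\sigma_0+2)/n'(\sigma_0)>350$.
\end{proof}

\begin{remark}
The constants in this proof come from finite elementary computations, which were carried out without interval arithmetic software. The table of the $c_t$ admits an independent check. Since $N(2k+1)=(-1)^k\pi\Phi^{(2k)}(0)$, the theta series gives $n(9)\approx1.289$, $n(11)\approx-2.061$ and $n(13)\approx-4.820$, in agreement with the values of $p$.
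\end{remark}

\subsubsection{The zeros of $A$ to the right of the contour}

\begin{proposition}\label{prop:zeros}
The zeros of $A$ in $\overline\Omega$ are $-2,-4,-6,-8,-10$ and $-\sigma_0$, and they are simple. Hence $-\sigma_0$ is the only pole of $\psi$ in $\overline\Omega$. Moreover, $\psi(s)\sim\psi_0(s)$ as $s\to\infty$ in $\overline\Omega$.
\end{proposition}

\begin{proof}
With $z=z(s)$, let
\[
A_0(s)=\frac{g_0(z)z^{-s}}{\sqrt{2\pi zh'(z)}},
\]
continued analytically from large positive $s$. This function has no zeros off the cut, and $\log A_0(s)=O(|s|\log|s|)$. On the curve it equals $Q\sqrt{2\pi/b}$.

Let $F(s)$ be either $A(s)/A_0(s)$ or $A(s-2)/(z^2A_0(s))$, considered on $\Omega^*=\Omega\cap\{|s|>15\}$. By Proposition \ref{prop:far} and \eqref{eq:K}, $F\to1$ at both ends of $\mathcal C$. For real $\sigma\ge0$ and $t\ge0$ we have $t^\sigma\le\Gamma(\sigma+1)e^t$. So \eqref{eq:Ax} yields $A(\sigma)\le z^{-\sigma}\eta(\frac12+z)$ for every $z>0$, and thus $F(s)=O(\sqrt s)$ on the positive axis.

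Each of the two halves of $\Omega^*$ lies in a sector of opening $5\pi/6$, and $F$ has order at most $1$ there. The Phragm\'en--Lindel\"of principle gives $F=O(|s|^{1/2})$ in $\Omega^*$. A second application, to the whole of $\Omega^*$, shows that $F$ is bounded. By Lindel\"of's theorem, $F\to1$ uniformly at infinity, see \cite[Section 5.6]{Tit}. This proves the last claim.

The function $A$ has no zeros on $\mathcal C$, by Propositions \ref{prop:far} and \ref{prop:near}. Let $\mathcal Z$ be the number of its zeros in $\Omega$. By symmetry, $\pi\mathcal Z$ is the variation of $\arg A$ along the path which starts far out on the positive axis, follows a circle up to $\mathcal C_+$, and then runs down $\mathcal C_+$ to $-11$.

Until $s(y_1)$ is reached we have $|\arg(A/A_0)|<0.2$. So the variation along this part is within $0.2$ of
\[
\Im\log A_0(s(y_1))=\frac\pi2\Big(a_1-\frac12\Big)-\tau_1\log y_1+\tau_1-\frac{y_1}2-\frac\pi4-\frac12\arg h'(iy_1)=-4.73\ldots
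\]
On the segment, \eqref{eq:AN} reads
\[
A(-11+i\tau)=-\frac{10^9}\pi\cosh\Big(\frac{\pi\tau}2\Big)15^{-i\tau}\,n(11-i\tau).
\]
Since $\Re n<0$ there and $n(11)$ is real, the variation along the segment is within $\pi/2$ of $\tau_1\log15=22.56\ldots$. Thus $16<\pi\mathcal Z<19.7$, which forces $\mathcal Z=6$. The six points in the statement are zeros of $A$, so there are no others and they are simple. At the five even integers the numerator $A(s-2)$ vanishes as well.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm:main}}
For $r>0$, we define the continuous function
\begin{equation}\label{eq:m}
m(r)=\mathfrak r\,e^{-\sigma_0r}+\frac1{2\pi i}\int_{\mathcal C}\psi(s)e^{rs}ds=\mathfrak r\,e^{-\sigma_0r}+\frac1\pi\Im\int_{\mathcal C_+}\psi(s)e^{rs}ds.
\end{equation}
We claim that $m>0$. Write $\psi=\psi_0+(\psi-\psi_0)$. For the first term we may push $\mathcal C_+$ down to the cut, because $e^{rs}$ decays exponentially in $a$ while the other quantities grow polynomially. This gives
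\[
\frac1\pi\Im\int_{\mathcal C_+}\psi_0(s)e^{rs}ds=e^{-11r}\int_{a_1}^\infty D(a)e^{-(a-a_1)r}da.
\]
On the curve, Proposition \ref{prop:far}, \eqref{eq:lambda} and Lemma \ref{lem:model} yield
\[
\frac1\pi|\psi-\psi_0|\,\Big|\frac{ds}{da}\Big|\le\frac{0.222\cdot1.613}\pi\,y_1^2\,x^{3/2}\le32.5\,x^{3/2}\le D(a)-2.
\]
The segment and the pole are covered by Proposition \ref{prop:near}. Altogether, for all $r>0$,
\[
e^{11r}m(r)\ge350\,e^{1.3r}-400+\frac2r\ge455\,r+\frac2r-50\ge2\sqrt{910}-50>0.
\]

Next, let $\sigma>-\sigma_0$ be real. By Proposition \ref{prop:zeros}, $\psi(s)=o(|s|^2)$ in $\overline\Omega$. So the residue theorem gives
\[
-\psi'''(\sigma)=\frac{6\,\mathfrak r}{(\sigma+\sigma_0)^4}+\frac1{2\pi i}\int_{\mathcal C}\frac{6\,\psi(s)}{(\sigma-s)^4}ds=\int_0^\infty r^3e^{-\sigma r}m(r)\,dr.
\]
Fubini's theorem applies here because $|\psi\,ds|=O(a^2\log a)\,da$ on the curve. By Cauchy's inequality, $\psi''(\sigma)\to0$ as $\sigma\to\infty$. Tonelli's theorem then gives $\psi''(\sigma)=\int_0^\infty r^2e^{-\sigma r}m(r)dr$, and in particular $\int_0^\infty r^2m(r)dr<\infty$. Since $\psi(0)=0$, we arrive at
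\[
\psi(\sigma)=\psi'(0)\sigma+\int_0^\infty(e^{-\sigma r}-1+\sigma r)m(r)\,dr.
\]
By Proposition \ref{prop:zeros}, $\psi(\sigma)/\sigma$ has no zeros on $[0,\infty)$. It is positive at $\sigma=2$, so $\psi'(0)>0$. This proves \eqref{eq:LK}, with $\nu=2\psi'(0)$ and $\mu(r)=\frac12m(r/2)$.

The asymptotic behaviour of $\Psi_\xi$ follows from $\psi\sim\psi_0$. That of $\mu$ follows from \eqref{eq:m}, where the integral is $O(e^{-11r})$ as $r\to\infty$. Finally, two exponents with the same function $\mathcal J_\Psi$ agree on the positive integers. They are holomorphic and of polynomial growth in the right half-plane, so they coincide by Carlson's theorem. \qed

\subsection{Proof of Theorem \ref{thm:spec}}
Put $\mathcal I(q)=\eta(\frac12+\sqrt q)/\eta(\frac12)$, which equals $\mathcal J_{\Psi_\xi}(i\sqrt q)$. For every $\Psi\in\Nd$, the passage time from $0$ to $1$ of the associated self-similar process has Laplace transform $1/\mathcal J_\Psi(i\sqrt q)$, see \cite[Theorem 2.1]{Patie} and \cite[Section 5.2]{KPS}. With Theorem \ref{thm:main}, this gives the first claim.

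Since $Y$ drifts to $+\infty$, its potential measure, when it starts at $u\le0$ and is killed on passing above $0$, has density $v\mapsto W(-v)-W(u-v)$, see \cite[Corollary 8.8]{Kyp}. Lamperti's time change turns $f(X_t)dt$ into $f(e^{Y_t})e^{Y_t}dt$, and \eqref{eq:green} follows.

Now let $\mathcal Vf(x)=\int_0^xW(\log\frac xy)f(y)dy$, so that $Gf=\mathcal Vf(1)-\mathcal Vf$. The operator $\mathcal V$ is positive and maps $x^n$ to $x^{n+1}/\Psi_\xi(n+1)$. Its kernel is non-decreasing in $x$, whence
\[
|\mathcal Vf(x)-\mathcal Vf(x')|\le\|f\|_\infty|x-x'|/\Psi_\xi(1).
\]
Thus $\mathcal V$ and $G$ are compact. Moreover $\|\mathcal V^n\|=1/(\Psi_\xi(1)\cdots\Psi_\xi(n))$. So $1-q\mathcal V$ is invertible for every complex $q$, and $(1-q\mathcal V)^{-1}\mathbf 1(x)=\mathcal I(qx)$.

Therefore $1+qG$ is a rank one perturbation of $1-q\mathcal V$, with determinant
\[
1+q\,\mathcal V(1-q\mathcal V)^{-1}\mathbf 1(1)=\mathcal I(q).
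\]
By the Weinstein--Aronszajn formula \cite[Section IV.6]{Kato}, the algebraic multiplicity of $-1/q$ as an eigenvalue of $G$ is the order of vanishing of $\mathcal I$ at $q$. The zeros of $\mathcal I$ are the numbers $(\rho-\frac12)^2$ with $\Im\rho>0$. Such a number is real if and only if $\Re\rho=\frac12$. \qed

\subsection{Proof of Corollary \ref{cor:cons}}
For a Bernstein function $\phi$ and $\Psi(u)=u\phi(u)$, the product $\sqrt{\mathrm I}\times\mathrm J$ has characteristic function $\mathcal J_\Psi$, see \cite[Section 5.2]{KPS}. This gives (1). The iterates of the map $f\mapsto f''/f''(0)$ send $\D_P$ into $\D$, see \cite[Section 4]{KPS}. This gives (2).

The expression in brackets in (3) is the value at $u=n$ of
\[
\frac{\phi_\xi(u+1)-\phi_\xi(u)}{\phi_\xi(u)}=\frac1{\phi_\xi(u)}\int_0^\infty e^{-ur}(1-e^{-r})\overline\mu(r)\,dr.
\]
This is a non-constant product of two completely monotone functions, and (3) follows. Finally, $\gamma(0)/\gamma(n)=\phi_\xi(1)\cdots\phi_\xi(n)$. By Berg \cite{Berg}, every positive power of such a product of values of a Bernstein function is a Stieltjes moment sequence. \qed

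\subsection{Proof of Theorem \ref{thm:pick}}
The function $\gamma(u)=2\Gamma(u+1)A(2u)$ interpolates the coefficients in \eqref{eq:xi}. It is real and entire, of order at most $1$, and $\gamma(u-1)=\phi_\xi(u)\gamma(u)$. By Proposition \ref{prop:zeros}, it has no zeros in the right half-plane.

Assume that $\phi_\xi$ is a Pick function. Then it has neither zeros nor poles off the real axis. By the recurrence, all the zeros of $\gamma$ are real. Hadamard's factorization then shows that $|\gamma(u)|\le|\gamma(u+iv)|$ for real $u$ and $v$.

The Stieltjes representation of Bernstein Pick functions \cite[Chapter 6]{SSV} gives $|\phi_\xi(u)|\le C\phi_\xi(|u|)=o(|u|)$ in the sector $|\arg u|\le5\pi/6$. Also, $|\gamma(\frac12+ik)|\le Ce^{\pi k/2}$ by \eqref{eq:Ax}. Hence, as the integer $k$ tends to infinity,
\[
|\gamma(-k-\tfrac12)|\le|\gamma(\tfrac12+ik)|\prod_{j=0}^k|\phi_\xi(\tfrac12-j+ik)|=(o(k))^k.
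\]
On the other hand, $\gamma(-k-\frac12)=2\Gamma(\frac12-k)\Phi^{(2k)}(0)$ by \eqref{eq:AN}. Thus $|\Phi^{(2k)}(0)|^{1/k}=o(k^2)$, and the even function $\Phi$ extends to an entire function. However, $\Phi$ and all its derivatives tend to $0$ as $x\to i\pi/4$ along the imaginary axis, by the corresponding property of the theta function, see \cite[Section 10.2]{TitZ}. This would force $\Phi\equiv0$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{Berg} C.~Berg. On powers of Stieltjes moment sequences, II. \emph{J. Comput. Appl. Math.} \textbf{199}, 23--38, 2007.

\bibitem{Corless} R.M.~Corless, G.H.~Gonnet, D.E.G.~Hare, D.J.~Jeffrey and D.E.~Knuth. On the Lambert $W$ function. \emph{Adv. Comput. Math.} \textbf{5}, 329--359, 1996.

\bibitem{CNV} G.~Csordas, T.S.~Norfolk and R.S.~Varga. The Riemann hypothesis and the Tur\'an inequalities. \emph{Trans. Amer. Math. Soc.} \textbf{296}, 521--541, 1986.

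\bibitem{GORZ} M.~Griffin, K.~Ono, L.~Rolen and D.~Zagier. Jensen polynomials for the Riemann zeta function and other sequences. \emph{Proc. Natl. Acad. Sci. USA} \textbf{116}, 11103--11110, 2019.

\bibitem{Gro} K.~Gr\"ochenig. Schoenberg's theory of totally positive functions and the Riemann zeta function. Preprint, 2020.

\bibitem{HM} C.B.~Haselgrove and J.C.P.~Miller. \emph{Tables of the Riemann Zeta Function}. Cambridge University Press, 1960.

\bibitem{HPY} G.A.~Hiary, D.~Patel and A.~Yang. An improved explicit estimate for $\zeta(1/2+it)$. \emph{J. Number Theory} \textbf{256}, 195--217, 2024.

\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}, 2nd edition. Springer, 1976.

\bibitem{KPS} T.~Konstantopoulos, P.~Patie and R.~Sarkar. A new class of solutions to the van Dantzig problem, the Lee--Yang property, and the Riemann hypothesis. \emph{Ann. Inst. Fourier} \textbf{74}, 377--421, 2024.

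\bibitem{Kyp} A.E.~Kyprianou. \emph{Introductory Lectures on Fluctuations of L\'evy Processes with Applications}. Springer, 2006.

\bibitem{LM} Y.~Liu and J.~Mao. Infinite log-concavity of the Taylor coefficients of the Riemann xi-function. arXiv:2610.04972, 2026.

\bibitem{Lukacs} E.~Lukacs. Contributions to a problem of D.~van Dantzig. \emph{Teor. Veroyatnost. i Primenen.} \textbf{13}, 114--125, 1968.

\bibitem{Mic} W.~Michalowski. An explicit uniform cubic wedge for consecutive Toeplitz minors of the Riemann xi coefficients. arXiv:2607.16795, 2026.

\bibitem{Patie} P.~Patie. Infinite divisibility of solutions to some self-similar integro-differential equations and exponential functionals of L\'evy processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{45}, 667--684, 2009.

\bibitem{Pol1} N.G.~Polson. On Hilbert's 8th problem. arXiv:1708.02653, version 24, 2026.

\bibitem{Pol2} N.G.~Polson. Riemann, Thorin, van Dantzig pairs, Wald couples and Hadamard factorisation. arXiv:1804.10043, revised 2026.

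\bibitem{Romik} D.~Romik. Orthogonal polynomial expansions for the Riemann xi function. arXiv:1902.06330, 2019.

\bibitem{RY} B.~Roynette and M.~Yor. Couples de Wald ind\'efiniment divisibles. Exemples li\'es \`a la fonction gamma d'Euler et \`a la fonction zeta de Riemann. \emph{Ann. Inst. Fourier} \textbf{55}, 1219--1283, 2005.

\bibitem{SSV} R.L.~Schilling, R.~Song and Z.~Vondra\v cek. \emph{Bernstein Functions}. De Gruyter, 2010.

\bibitem{Sra} S.~Sra. On some positivity properties of the Riemann $\Xi$ function. arXiv:2611.02944, 2026.

\bibitem{Tit} E.C.~Titchmarsh. \emph{The Theory of Functions}, 2nd edition. Oxford University Press, 1939.

\bibitem{TitZ} E.C.~Titchmarsh. \emph{The Theory of the Riemann Zeta-Function}, 2nd edition. Oxford University Press, 1986.

\end{thebibliography}
\end{document}
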